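# The Complete Set of Wilson-Line Charges of Yang-Mills Theory in (1+1)-dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all conserved charges of classical two-dimensional Yang-Mills theory, with simple gauge algebra and massive spinor and scalar matter, that are finite sums of path-ordered integrals of polynomial densities joined by Wilson lines. In every sector of fixed boundary flux, including the colour-neutral one, they form the polynomial algebra generated by the energy, the momentum, the boost and the flavour charges. The class contains every coefficient of the holonomy charges of Ferreira, Luchini and Malavazzi. We show that those charges are in involution without any condition on the boundary field, and that the number of independent ones is the rank of the gauge group. The mass hypothesis is necessary: a single massless Dirac flavour gives infinitely many independent commuting charges.

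## 1 Introduction

Gauge-invariant charges in a non-abelian theory are naturally non-local, because colour at different points can be compared only by parallel transport. Ferreira and Luchini used this idea to write the Yang-Mills equations in integral form [1], and Ferreira and Malavazzi found that the resulting charges generate symmetries in four dimensions [2]. Path-ordered integrals also carry the hidden symmetries of two-dimensional sigma models [3].

Ferreira, Luchini and Malavazzi applied this approach to two-dimensional Yang-Mills theory with matter [4]; a lattice version is studied in [5]. They obtained an infinite family of conserved charges $q_N(\beta)$, and showed that these are in involution when a boundary constant lies in the centre of the gauge group. It remained open whether that condition is needed, how many of the charges are independent, and whether other charges of the same kind exist.

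Earlier classifications do not settle the last question. Those of [6] concern local symmetries of the pure theory in four dimensions, and that of [7] concerns local conservation laws of the free Klein-Gordon field. For two-dimensional QCD, integrability of the massless quantum theory was proposed in [8] and contested at large $N$ in [9]. Infinitely many classical charges are known in the chiral massless model [10].

In this work we answer the three questions. With the definitions of Section 2, the results are the following.

1. The $q_N(\beta)$ Poisson commute with every gauge-invariant observable, whatever the boundary field. Exactly $\operatorname{rank}G$ of them are functionally independent.
2. For any masses, the Wilson lines can be removed from every conserved Wilson-line observable.
3. If no mass vanishes, the conserved Wilson-line observables of each sector are exactly the polynomials in the Poincaré and flavour charges.
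4. If a Dirac flavour is massless, each sector has infinitely many independent charges in involution.

The main result is the third, a classical statement of Coleman-Mandula type [11] that includes non-local charges. The first applies the known centrality of flux Casimirs [12] to the charges of [4], and the fourth adapts an observation of [10]. Our tools are Chen's iterated integrals [13], the resonance method of Zakharov and Schulman [14], and a flow modelled on the bending of polygons [15].

The plan is as follows. Section 2 defines the theory and the observables, and Section 3 treats the charges of [4]. Section 4 removes the Wilson lines, Section 5 classifies the local conservation laws, and Section 6 completes the classification. Section 7 contains our conclusions. Two technical arguments are given in the appendices.

## 2 The Wilson-line observables in two-dimensional spacetime

### 2.1 The dynamical equations

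Let $G$ be compact and connected, with simple Lie algebra $\mathfrak g$. The action is that of [4],

$$
S=\int d^2x\Big\{\tfrac12E^aE^a+\sum_f\bar\psi_f(i\gamma^\mu D_\mu-m_f)\psi_f+(D^\mu\varphi)^\dagger D_\mu\varphi-V\Big\}.\tag{2.1}
$$

Here $D_\mu=\partial_\mu+A_\mu^at_a$, $t_a=ieT_a$ with $e\neq0$, and $E=E^at_a=[D_t,D_x]$. The potential is a polynomial in $\varphi^\dagger\varphi$ of the form $m_\varphi^2\varphi^\dagger\varphi+O(|\varphi|^4)$. Either the spinors or the scalars may be absent, but not both, and the matter contains no gauge singlet. Spinors are commuting fields, as in the brackets of [4].

We collect the matter data in $u=(\psi,\varphi,\pi)$, with $\pi=D_t\varphi$. It takes values in a real vector space $\mathcal U$ with symplectic form

$$
\Omega(u,u')=2\operatorname{Re}\,(i\psi^\dagger\psi'+\pi^\dagger\varphi'-\varphi^\dagger\pi').
$$

The equations of motion are

$$
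D_tu=\mathcal L(D_x)u+\mathcal N(u),\qquad D_xE^a=\rho^a=\tfrac12\Omega(t_au,u),\qquad D_tE^a=-j^a.\tag{2.2}
$$

The current $j^a$ is quadratic in $u$ and $D_xu$, and $\mathcal N$ has only terms of degree at least three. The real-linear operator $\mathcal L$ is

$$
\mathcal L(\xi)=-\xi\gamma^0\gamma^1-im_f\gamma^0\ \text{ on }\psi_f,\qquad
\mathcal L(\xi)=\begin{pmatrix}0&1\\ \xi^2-m_\varphi^2&0\end{pmatrix}\text{ on }(\varphi,\pi).
$$

With $M$ the mass matrix and a prime denoting $d/d\xi$, one has

$$
\mathcal L^2=\xi^2-M^2,\qquad \mathcal L\mathcal L'=\xi+B,\qquad B\mathcal L=-\mathcal LB.\tag{2.3}
$$

The matrix $B$ is diagonal in a basis independent of $\xi$. Its entries are $\pm m_f$ on $\psi_f$, $\xi$ on $\varphi$, and $-\xi$ on $\pi$.

The *flavour algebra* $\mathfrak f$ consists of the constant $X\in\mathfrak{sp}(\mathcal U,\Omega)$ that commute with $G$ and with every $\mathcal L(\xi)$. Such an $X$ commutes with $B$. It therefore acts on $\varphi$ and $\pi$ by one antisymmetric real matrix and preserves $V$. So it is a symmetry, with Noether density $\sigma_X=\frac12\Omega(Xu,u)$.

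### 2.2 The sectors and the observables

We work on $[-L,L]$ with smooth matter fields supported in the interior. This describes compactly supported matter on the line until it reaches $\pm L$. Following [4], we take $A_0(t,-L)=0$ and transport all fields to $-L$ with the Wilson line. This amounts to the gauge

$$
A_1=0,\qquad A_0=-\Phi,\qquad \Phi(x)=\int_{-L}^xE\,dy.
$$

The boundary fields $E_\pm=E(\pm L)$ obey $\partial_tE_-=0$ and $\partial_tE_+=[\Phi(L),E_+]$. A *sector* is given by a value of $E_-$ and an adjoint orbit $\mathcal O$ for $E_+$. Every such pair occurs (Appendix A). The neutral sector is $E_\pm=0$.

Let $\mathcal A$ be the ring of polynomials in $x$, $E^a$ and the components of $u_k=D_x^ku$, and let $\mathcal B$ be its $G$-invariant subring. By (2.2), $D_x$ and $D_t$ are derivations of $\mathcal A$, and they commute on $\mathcal B$. In our gauge,

$$
\partial_xf=D_xf,\qquad \partial_tf=D_tf+\Phi^a\delta_af,\tag{2.4}
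$$

where $\delta_a$ is the action of $t_a$.

If $D_xf=0$, then $f$ is constant. Indeed, the highest derivative shows that $f$ depends only on $x$ and $E$, and $1,\rho^a$ are linearly independent. Also, $D_x$ preserves the *weight*, defined as $0$ for $x$, $1$ for $u_k$ and $2$ for $E$.

For $f_i\in\mathcal A$, define the iterated integral of length $n$,

$$
I(f_1,\dots,f_n)=\int_{-L<x_1<\dots<x_n<L}f_1(x_1)\cdots f_n(x_n)\,d^nx .
$$

A *Wilson-line observable* is a finite sum

$$
Q=\sum c(t,E_+)\,I(f_1,\dots,f_n),\tag{2.5}
$$

where each $c$ is a polynomial in $t$ with coefficients smooth on $\mathcal O$. It is *conserved* in a sector if $dQ/dt=0$ for all $t$ and all configurations of that sector.

The class (2.5) contains every multiple integral of polynomial covariant densities joined by spatial Wilson lines, with kernels that are polynomial for each ordering of the points. In particular it contains each Taylor coefficient of a monodromy $P\exp\int\sum_{k\ge1}\beta^kf_k\,dx$, for matrices $f_k$ with entries in $\mathcal A$.

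Total derivatives are removed by

$$
I(\dots,f,D_xg,f',\dots)=I(\dots,f,gf',\dots)-I(\dots,fg,f',\dots),\tag{2.6}
$$

where a missing neighbour is replaced by evaluation of $g$ at the boundary. Choose a $G$-invariant complement $\mathcal V$ of $D_x\mathcal A$ in $\mathcal A$ that contains the $E^a$. This is possible because the $E^a$ span an irreducible module and are not all total derivatives: two separated opposite charges have $\int E\ne0$ for a suitable separation, with $E_\pm=0$.

By (2.6), each observable has a normal form

$$
Q\ \longleftrightarrow\ \sum_nq_n,\qquad q_n\in\mathcal V^{\otimes n}\otimes C^\infty(\mathcal O)[t].\tag{2.7}
$$

We prove in Appendix A that *the normal form is unique in every sector*. We may therefore compare terms of equal length in any identity between observables.

## 3 The Poisson algebra of the holonomy charges

We first treat the charges of [4], for arbitrary masses. They are $q_N(\beta)=\frac1N\operatorname{Tr}U(L)^N$, where

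$$
\partial_xU=\beta\Big(\int_0^1e^{s\beta E}\,\rho^at_a\,e^{-s\beta E}ds\Big)U,\qquad U(-L)=V_R=e^{\beta E(-L)},\tag{3.1}
$$

and the fields are transported to $-L$. When the Gauss constraint $\mathcal C^a=D_xE^a-\rho^a$ vanishes, $U=e^{\beta E}$ solves (3.1). Hence, as in [4],

$$
q_N(\beta)\approx c(E(L)),\qquad c(E)=\tfrac1N\operatorname{Tr}e^{N\beta E}.\tag{3.2}
$$

The coefficients $\operatorname{Tr}E_+^k$ are invariant polynomials, so at most $\operatorname{rank}G$ of them are functionally independent. They fix the spectrum of $E_+$, and thus its orbit up to finitely many choices. Since $E_+$ takes all values, exactly $\operatorname{rank}G$ are independent.

To compute brackets we return to the canonical variables $(A_1,E,u)$. A gauge transformation with parameter $\epsilon$, not necessarily zero at the ends, is generated by

$$
\mathcal G[\epsilon]=-\int(E^aD_x\epsilon^a+\epsilon^a\rho^a)\,dx=\int\epsilon^a\mathcal C^a\,dx-\big[\epsilon^aE^a\big]_{-L}^{L}.
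$$

By (3.1), $V_R$ is a function on phase space. Following the standard prescription for boundary terms [16], we represent its argument $E^a(-L)$ by the differentiable functional $\mathcal G[\epsilon]$, with $\epsilon(-L)=t_a$ and $\epsilon(L)=0$.

Variation of constants in (3.1) then gives

$$
q_N(\beta)=c(E(L))-\int\eta^a\mathcal C^a\,dx+O(\mathcal C^2),
$$

with a smooth field-dependent $\eta$. The variation of the left side has no boundary term in $\delta E$. This forces $\eta(-L)=0$ and $\eta(L)=\nabla c$. On the constraint surface we therefore have $\delta q_N=-\delta\mathcal G[\eta]$, with $\eta$ held fixed. So the flow of $q_N$ is a gauge transformation, which need not vanish at $L$.

**Result 1.** *For any boundary field, $\{q_N(\beta),F\}\approx0$ for every differentiable functional $F$ whose restriction to the constraint surface is invariant under all gauge transformations. In particular, by (3.2),*

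$$
\{q_N(\beta_1),q_M(\beta_2)\}\approx0 .
$$

*Exactly $\operatorname{rank}G$ of these charges are functionally independent.*

In [4], $V_R$ is given vanishing brackets. The charges are then not invariant under gauge transformations at $-L$ unless $V_R$ is central, which accounts for the condition found there.

By (3.2), the $q_N$ are constant in each sector. We now ask which charges exist inside a sector.

## 4 The removal of the Wilson lines

The masses are still arbitrary. In (2.4), the term $\Phi^a\delta_a$ inserts one more integration. If $Q$ has top term $q_n$, the term of length $n+1$ in $dQ/dt$ is $\mathcal Rq_n$, where

$$
\mathcal R(f_1\otimes\dots\otimes f_n\otimes c)=\sum_{k=0}^nf_1\otimes\dots\otimes f_k\otimes E^a\otimes\delta_a(f_{k+1}\otimes\dots\otimes f_n\otimes c).\tag{4.1}
$$

Here $\delta_a$ acts on all the factors to its right by the Leibniz rule. We show that $\mathcal Rq=0$ forces each factor to be separately $G$-invariant.

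Fix $t$, and take a finite-dimensional submodule $\mathcal M\subset\mathcal V$ containing the $E^a$ and all the factors of $q$. Write $\mathcal M^*=\mathfrak g\oplus\mathcal M'$, with $E(z)$ the projection of $z$ on $\mathfrak g$. Then $q$ is a function $q(z_1,\dots,z_n;\nu)$, multilinear in $z_i\in\mathcal M^*$, with $\nu\in\mathcal O$.

Its iterated integral $I_q$ is defined for any path $z(x)$ in $\mathcal M^*$. Consider the auxiliary flow

$$
\partial_sz(x)=\Phi(x)\,z(x),\qquad \partial_s\nu=[\Phi(\text{end}),\nu],\qquad \Phi(x)=\int^xE(z)\,dy.
$$

The computation that gave (4.1) gives $\partial_sI_q=I_{\mathcal Rq}$. So $I_q$ is constant along the flow when $\mathcal Rq=0$.

Take a path with constant values $z_1,\dots,z_n$ on consecutive segments of lengths $\ell_1,\dots,\ell_n$, with each $z_i$ in $\mathfrak g$ or in $\mathcal M'$. Since $E(z_i)z_i=0$, the flow is solved by

$$
z_i(s)=g_1\cdots g_{i-1}z_i,\qquad \nu(s)=\operatorname{Ad}(g_1\cdots g_n)\nu,\qquad g_i=e^{s\ell_iE(z_i)}.
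$$

Now insert, after the $k$-th segment, one more segment with value $Y\in\mathfrak g$ and length $\varepsilon$. By compactness of $G$, there are times $s_m\to\infty$ along which all the $g_i$ tend to $1$. Take $\varepsilon=1/s_m$, compare the times $0$ and $s_m$, and let $m\to\infty$. The new segment disappears from the integral, but its rotation $e^Y$ remains. So $I_q$ is unchanged when $z_{k+1},\dots,z_n,\nu$ are all rotated by $e^Y$.

The function $I_q$ is a polynomial in the $\ell_i$, and its coefficient of $\ell_1\cdots\ell_n$ is $q(z_1,\dots,z_n;\nu)$. The invariance therefore holds for $q$ itself, and by multilinearity for all $z_i$. It holds for every $Y$ and every $k=0,\dots,n$, so $q$ is invariant under rotation of each argument separately. Thus

$$
\mathcal Rq=0\quad\Longrightarrow\quad q\in(\mathcal V^G)^{\otimes n}[t].\tag{4.2}
$$

Let $\mathcal S$ be the space of observables whose terms all have this form. It is stable under $d/dt$, by (2.4) and (2.6), because invariant densities have constant boundary values in a sector. Let $\mathsf P$ be the projection onto $\mathcal S$ that averages each factor over $G$. Then $\mathsf P\mathcal R=0$, since every term of (4.1) contains a factor $E^a$.

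If $Q$ is conserved, then $Q'=Q-\mathsf PQ$ has $dQ'/dt\in\mathcal S$. The top term $q'$ of $Q'$ then satisfies $\mathcal Rq'=\mathsf P\mathcal Rq'=0$. By (4.2), $q'=\mathsf Pq'=0$. Hence $Q'=0$.

**Result 2.** *For any masses and in any sector, a conserved Wilson-line observable is a sum of iterated integrals of gauge-invariant local densities, with coefficients depending only on $t$.*

## 5 The local conservation laws

In this section all masses are non-zero. Write $\hat\partial_t,\hat\partial_x$ for derivatives with respect to the explicit coordinates, and put $\nabla=\hat\partial_t+D_t$. A local conservation law is a form $\theta=\sigma\,dx-\tau\,dt$, with $\sigma,\tau\in\mathcal B[t]$, that is closed under $d=dt\,\nabla+dx\,D_x$. A form is *autonomous* if it has no explicit $x$ or $t$.

The symmetric energy-momentum tensor gives

$$
\theta_H=T^{00}dx-T^{01}dt,\qquad \theta_P=T^{01}dx-T^{11}dt,\qquad \theta_K=x\theta_H-t\theta_P .
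$$

Let $\mathcal Z$ be the span of $\theta_H$, $\theta_P$ and the flavour currents. Let $\theta_A=\sigma_Adx-\tau_Adt$ be a basis of $\mathcal Z\oplus\mathbb R\theta_K$. The $\sigma_A$ are independent modulo $D_x\mathcal B$ at each $t$, because their parts of weight two integrate to independent charges of the free fields.

We shall show that these are all the laws, and that no non-trivial combination of their exterior products is exact.

### 5.1 The free equations

Give degree one to $E$ and to each $u_k$. On autonomous forms write $d=d_0+d_1+\dots$, where $d_k$ raises the degree by $k$. Under $d_0$, the field $E$ is constant and $u$ obeys the free equation. By (2.2) and $[D_t,D_x]=E$,

$$
d_1E^a=\mathcal J^a\equiv\rho^adx-j^adt,\qquad d_1u_k=k\,E\,u_{k-1}\,dt.\tag{5.1}
$$

In this subsection, closed and exact refer to $d_0$, and forms need not be $G$-invariant.

Consider complex plane waves $w\,e^{\xi x+\lambda t}$ with $\mathcal L(\xi)w=\lambda w$, so that $\lambda^2=\xi^2-m^2$. Their velocity $v=-d\lambda/d\xi=-\xi/\lambda$ is not constant. For $f$ of degree $n$ in $u$, let $\hat f$ be its polarization evaluated on $n$ waves at $x=t=0$. Then $d_0$ acts as multiplication by the total covector $\sum_i(\xi_idx+\lambda_idt)$.

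For generic $\xi$, and for $\xi=0$, the matrix $\mathcal L(\xi)$ is diagonalizable. By polynomial division, $f$ is a free $x$-derivative exactly when $\hat f$ vanishes on $\sum\xi_i=0$. A closed one-form whose density is such a derivative is exact.

**Forms of degree $n\neq0,2$ in $u$.** If $\sigma dx-\tau dt$ is closed, then $(\sum\lambda_i)\hat\sigma=0$ on $\sum\xi_i=0$. For $n=1$ we have $\lambda=\pm im\ne0$ there. For $n\ge3$, eliminate $\xi_n$. Then

$$
\partial_{\xi_1}\partial_{\xi_2}\sum\lambda_i=-m_n^2/\lambda_n^3\ne0,
$$

so $\sum\lambda_i$ is not constant on any open set. In both cases the form is exact.

**Quadratic forms.** Modulo $x$-derivatives, a quadratic density is uniquely

$$
\sigma_X=\tfrac12\Omega(X(D_x)u,u),
$$

where $X(\xi)$ is a matrix polynomial with $\Omega(X(\xi)w,w')+\Omega(w,X(-\xi)w')=0$. It is conserved exactly when $[X,\mathcal L]=0$. Let $\mathcal H$ be the space of the corresponding closed forms $\vartheta_X$. It contains $\mathcal J^a=\vartheta_{t_a}$. Up to exact terms, the parts of degree two of $\theta_H$ and $\theta_P$ are

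$$
\tfrac12E^aE^adx+\vartheta_{-\mathcal L},\qquad \tfrac12E^aE^adt+\vartheta_{\xi}.\tag{5.2}
$$

A *resonant pair* consists of two waves $(\xi,\lambda,w_1)$ and $(-\xi,-\lambda,w_2)$. On it, a form $\vartheta_X\in\mathcal H$ has

$$
\hat\sigma_X=\Omega(X(\xi)w_1,w_2),\qquad \hat\tau_X=v\,\hat\sigma_X.\tag{5.3}
$$

The second identity follows by differentiating $(\lambda_1+\lambda_2)\hat\sigma+(\xi_1+\xi_2)\hat\tau=0$ with respect to $\xi_1$.

The form $\Omega$ pairs the two eigenspaces non-degenerately, so the values (5.3) for $\xi$ in any open set determine $X$. Also, $\mathfrak g$ acts faithfully on each eigenspace. Hence the $\hat\rho^a$ are linearly independent functions of $(w_1,w_2)$.

**Products.** Let $\vartheta_i$ be a basis of $\mathcal H$, and suppose that $\sum c_{ij}\vartheta_i\wedge\vartheta_j$ is exact, with $c$ antisymmetric. Evaluate it on two generic resonant pairs $(1,2)$ and $(3,4)$. The total covector vanishes, so the value is zero.

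In the terms that group the waves as $(13)(24)$ or $(14)(23)$, the two factors have opposite non-zero covectors. Being closed, both factors are proportional to that covector, and their exterior product vanishes. By (5.3), the remaining terms give

$$
(v_{34}-v_{12})\sum c_{ij}\,\hat\sigma_i(12)\,\hat\sigma_j(34)=0 .
$$

Hence $c=0$, that is,

$$
\Lambda^2\mathcal H\ \text{ injects into the quartic two-forms modulo exact ones.}\tag{5.4}
$$

### 5.2 The effect of the gauge coupling

Let $\eta$ be an autonomous invariant one-form satisfying

$$
d\eta=c\,dt\wedge dx+dx\wedge\theta+dt\wedge\theta'+\omega,\qquad \omega=\sum c_{AB}\,\theta_A\wedge\theta_B.\tag{5.5}
$$

Here $\theta$, $\theta'$ and the $\theta_A$ in the sum belong to $\mathcal Z$, and $c_{AB}$ is antisymmetric. We show that

$$
c=0,\quad c_{AB}=0,\quad (\theta,\theta')\propto(\theta_H,-\theta_P),\quad \eta\in\mathcal Z+\mathbb R\,dx+\mathbb R\,dt+d\mathcal B.\tag{5.6}
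$$

**Degrees up to two.** Degree zero gives $c=0$. We drop the constant part of $\eta$, and there are no invariants of degree one.

Let $\theta$ and $\theta'$ have coefficients $a_1,a_2$ and $b_1,b_2$ along $\theta_H,\theta_P$, and flavour parts $X$ and $Y$. The part of degree two of (5.5), evaluated on resonant pairs, is $v\hat\sigma+\hat\sigma'=0$. By (5.2) and (5.3), this reads

$$
\big((a_1+b_2)\xi+Y\big)\mathcal L=a_2\xi^2+X\xi+b_1(\xi^2-M^2).
$$

The matrix $B$ is invertible for $\xi\neq0$. It anticommutes with the left side and commutes with the right side, so both vanish. Thus $(\theta,\theta')=a_1(\theta_H,-\theta_P)$. Since $T^{\mu\nu}$ is symmetric, these terms cancel in (5.5), leaving $d\eta=\omega$.

**The inductive step.** We remove the homogeneous terms $\eta_n$ for $n=2,3,\dots$ in turn. The form $\omega$ starts in degree four, and the step $n=3$ will show that it vanishes. So at each step

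$$
d_0\eta_n=0,\qquad d_0\eta_{n+1}+d_1\eta_n=\omega_{n+1}.\tag{5.7}
$$

By Section 5.1, we may subtract some $df$, with $f$ made invariant by averaging, so that

$$
\eta_n=g(E)\,dx+h(E)\,dt+\sum_ic_i(E)\,\vartheta_i .
$$

We choose the basis $\vartheta_i$ to include the $\mathcal J^a$, and write $\partial_a=\partial/\partial E^a$.

Consider the part of the second equation in (5.7) that is quartic in $u$. By (5.4), it equates

$$
\sum_{a,i}\partial_ac_i\ \mathcal J^a\wedge\vartheta_i\in\Lambda^2\mathcal H
$$

to the quartic part of $\omega_{n+1}$. The latter is present only for $n=3$ and lies in $\Lambda^2(\mathcal H^G)$. Taking the quotient of $\mathcal H$ by the $\mathcal J^a$ kills the first expression and is injective on $\Lambda^2(\mathcal H^G)$. So both vanish, and the step $n=3$ gives $c_{AB}=0$.

For $n\ge3$ it follows that only the coefficients $c_a$ of the $\mathcal J^a$ survive, and that $\partial_ac_b=\partial_bc_a$. Then $c_a\mathcal J^a$ is the differential of an invariant polynomial in $E$, which we subtract. For $n=2$ the $c_i$ are constants. We are left with

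$$
\eta_n=g\,dx+h\,dt+\vartheta_X,
$$

where $X$ commutes with $G$ and vanishes unless $n=2$.

Now evaluate the part of (5.7) that is quadratic in $u$ on resonant pairs. By (5.1) and (5.3),

$$
E^a\,\Omega(t_aX'(\xi)w_1,w_2)=(\partial_ah+v\,\partial_ag)\,\hat\rho^a.\tag{5.8}
$$

For $n\ge3$ the left side is zero. Since the $\hat\rho^a$ are independent and $v$ varies, $g=h=0$, and $\eta_n$ has been removed.

For $n=2$, both $g$ and $h$ are multiples of $E^aE^a$. By (5.2) we remove them by subtracting multiples of $\theta_H$ and $\theta_P$. As there are no singlets, (5.8) then gives $\Pi X'\Pi=0$ for every spectral projector $\Pi$ of $\mathcal L(\xi)$.

The matrix $X$ commutes with $\mathcal L^2$, so it preserves each mass block. Hence $X'$ anticommutes with $\mathcal L$. Differentiating $[X,\mathcal L]=0$ and using (2.3), we get on the block of mass $m$

$$
2(\xi^2-m^2)X'=[X,B],\qquad\text{that is,}\qquad 2(\xi^2-m^2)X'_{rs}=(b_s-b_r)X_{rs},
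$$

where the $b_r$ are the diagonal entries of $B$.

If the polynomial $X_{rs}$ is non-zero, its order of vanishing at $\xi=\pm m$ is $\pm(b_s-b_r)|_{\xi=\pm m}/4m$. This is an integer of modulus at most $1/2$, hence zero. The affine function $b_s-b_r$ thus has two zeros and vanishes identically. So $X'=0$ and $X\in\mathfrak f$. Subtracting its flavour current removes $\eta_2$.

**Termination.** We have found a fixed $\theta_0\in\mathcal Z$ such that the density $\sigma$ of $\eta-\theta_0$ equals a total derivative plus terms of arbitrarily high degree, hence of arbitrarily high weight. Since $\sigma$ has bounded weight and $D_x$ preserves weight, $\sigma=D_xF$ for some $F\in\mathcal B$. Then $\eta-\theta_0-dF$ is a closed multiple of $dt$, so its coefficient is constant. This proves (5.6).

### 5.3 Explicit dependence on the coordinates

We now prove, for any one-form $\eta$ with coefficients in $\mathcal B[t]$ and any constant antisymmetric $c_{AB}$, that

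$$
d\eta=\omega\equiv\sum c_{AB}\theta_A\wedge\theta_B\quad\Longrightarrow\quad c_{AB}=0,\quad \eta\in\mathcal Z+\mathbb R\theta_K+d\mathcal B[t].\tag{5.9}
$$

Suppose first that $\omega$ does not involve $\theta_K$, and use induction on the degree of $\eta$ in $(x,t)$. The forms $\hat\partial_x\eta$ and $\hat\partial_t\eta$ are closed, and are zero or of lower degree. So

$$
\hat\partial_x\eta=a\theta_K+\theta+df,\qquad \hat\partial_t\eta=b\theta_K+\theta'+df',\qquad \theta,\theta'\in\mathcal Z .
$$

Cross-differentiation shows that $a\theta_P+b\theta_H$ is exact. Hence $a=b=0$, and $\hat\partial_xf'-\hat\partial_tf$ is a constant $c$.

Choose $F$ with $\hat\partial_xF=f$ and $\hat\partial_tF=f'-cx$. Then

$$
\eta-dF-x\theta-t\theta'-c\,t\,dx
$$

is autonomous and satisfies an equation of the form (5.5). Now (5.6) gives (5.9), because $x\theta+t\theta'$ is a multiple of $\theta_K$.

In general, $\omega=\theta_K\wedge\theta+\omega_0$, with $\theta\in\mathcal Z$ and $\omega_0$ autonomous. Applying $\hat\partial_x$ and $\hat\partial_t$ shows that $\theta_H\wedge\theta$ and $\theta_P\wedge\theta$ are exact. By the first case, $\theta$ is proportional to both $\theta_H$ and $\theta_P$. So $\theta=0$, and the first case applies.

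### 5.4 The densities with finite time evolution

A product of oscillating quantities can be conserved, so we need slightly more than (5.9). The derivation $D_t$ acts on $\mathcal V^G\simeq\mathcal B/D_x\mathcal B$. Let $\mathcal V_0$ be the sum of its finite-dimensional invariant subspaces.

We show in Appendix B that $D_t$ has no non-zero complex eigenvalue. Hence each $\sigma\in\mathcal V_0$ is killed by a power of $D_t$, and $e^{-tD_t}\sigma$ is the density of a conservation law. By (5.9),

$$
\mathcal V_0=\operatorname{span}\{T^{00},\ T^{01},\ xT^{00},\ \sigma_X\ (X\in\mathfrak f)\}.\tag{5.10}
$$

The $\sigma_A$ form a basis of $\mathcal V_0[t]$ over $\mathbb R[t]$, with $\nabla\sigma_A=0$ in the quotient. In particular, $\nabla$ maps $\mathcal V_0[t]$ onto itself.

## 6 The complete set of conserved charges

### 6.1 Massive matter

At the boundary the only non-zero flux of a current in $\mathcal Z$ is $T^{11}=-\frac12E^aE^a$. Put $\kappa=\frac12(E_+^aE_+^a-E_-^aE_-^a)$. The charges associated with the $\theta_A$ are

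$$
\begin{aligned}
H&=\int T^{00}dx,& P&=\int T^{01}dx-\kappa t,\\
K&=\int(xT^{00}-tT^{01})\,dx+\tfrac12\kappa t^2,\qquad& F_X&=\int\sigma_X\,dx .
\end{aligned}\tag{6.1}
$$

We denote them by $Q_A$, and show that they generate all the others.

We need one fact of linear algebra. Let $D_1+D_2$ preserve a finite-dimensional subspace $Y\subset V_1\otimes V_2$. The contractions $(1\otimes\ell)y$, with $y\in Y$ and $\ell\in V_2^*$, span a finite-dimensional space. It is $D_1$-invariant, because

$$
D_1(1\otimes\ell)y=(1\otimes\ell)(D_1+D_2)y-(1\otimes\ell D_2)y .
$$

Let $\nabla$ act on tensors polynomial in $t$ by the Leibniz rule. If $\nabla q=0$, the $t$-coefficients of $q$ span such a subspace $Y$. So *every factor of $q$ lies in a finite-dimensional $D_t$-invariant subspace*.

Let $Q$ be conserved, with top length $n\ge1$. By Result 2, $Q\in\mathcal S$. The terms of length $n$ in $dQ/dt=0$ give $\nabla q_n=0$. By the fact above and (5.10),

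$$
Q=\sum q^{A_1\dots A_n}I(\sigma_{A_1},\dots,\sigma_{A_n})+Q',
$$

with constant coefficients and with $Q'\in\mathcal S$ of length less than $n$. Let $q'$ be the term of length $n-1$ in $Q'$. From (2.6),

$$
\begin{aligned}
\frac d{dt}I(\sigma_{A_1},\dots,\sigma_{A_n})={}&\sum_{i=1}^{n-1}I(\dots,\sigma_{A_i}\tau_{A_{i+1}}-\tau_{A_i}\sigma_{A_{i+1}},\dots)\\
&+\tau_{A_1}(-L)\,I(\sigma_{A_2},\dots)-\tau_{A_n}(L)\,I(\dots,\sigma_{A_{n-1}}).
\end{aligned}
$$

The terms of length $n-1$ in $dQ/dt=0$ therefore give

$$
\nabla q'+R_0+\sum_{i=1}^{n-1}R_i=0.\tag{6.2}
$$

The boundary term $R_0$ has all its factors in $\mathcal V_0$. The term $R_i$ has all its factors in $\mathcal V_0$ except possibly the $i$-th, which is the coefficient of $dt\wedge dx$ in $\theta_{A_i}\wedge\theta_{A_{i+1}}$.

Let $p_i$ be the quotient map $\mathcal V^G\to\mathcal V^G/\mathcal V_0$ in the $i$-th factor. This quotient has no non-zero finite-dimensional invariant subspace, since $\mathcal V_0$ is finite-dimensional. For $j\ne i$, (6.2) gives $\nabla p_ip_jq'=0$, hence $p_ip_jq'=0$. So all the other factors of $p_iq'$ lie in $\mathcal V_0$.

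Apply $p_i$ to (6.2) and expand those other factors in the basis $\sigma_A$. For each choice of the other indices we obtain

$$
\sum_{A,B}q^{\dots AB\dots}(\sigma_A\tau_B-\tau_A\sigma_B)\in\nabla\mathcal V^G[t]+\mathcal V_0[t]=\nabla\mathcal V^G[t].
$$

This says that $\sum q^{\dots AB\dots}\theta_A\wedge\theta_B$ is exact. By (5.9), $q^{\dots AB\dots}$ is symmetric in $A$ and $B$. As $i$ is arbitrary, $q$ is totally symmetric.

A product of $n$ single integrals is the sum of their iterated integrals over all orderings. Hence

$$
Q-\frac1{n!}\sum q^{A_1\dots A_n}Q_{A_1}\cdots Q_{A_n}
$$

is conserved and has length less than $n$. Induction ends with a conserved polynomial in $t$, which is a constant.

The top term of a non-zero polynomial in the $Q_A$ is a non-zero symmetric tensor. By uniqueness of the normal form, the $Q_A$ therefore satisfy no polynomial relation.

**Result 3.** *Suppose that all masses are non-zero. In every sector, the conserved Wilson-line observables form the free polynomial algebra on the $3+\dim\mathfrak f$ generators $H$, $P$, $K$ and $F_X$ of (6.1), with $X$ running over a basis of $\mathfrak f$.*

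The coefficients may depend on the sector, and the charges of [4] appear only through this dependence.

On this algebra $\hat\partial_t$ acts as $-\kappa\,\partial_P-P\,\partial_K$. The charges without explicit time dependence are thus generated by $H$, the $F_X$ and one more element. That element is $P$ if $\kappa=0$, and $P^2-2\kappa K$ if $\kappa\ne0$.

### 6.2 Massless fermions

If $m_f=0$, the chiral component $\chi=\frac12(1+\gamma^0\gamma^1)\psi_f$ obeys $(D_t+D_x)\chi=0$. Therefore

$$
N_k=\int(\chi^\dagger\chi)^k\,dx,\qquad k=1,2,\dots,
$$

are gauge invariant and conserved. They are in involution, because $\chi^\dagger\chi$ generates local phase rotations of $\chi$, which leave it unchanged.

Their densities have different weights, and have positive integrals on configurations with $\chi\ne0$ and $E_\pm=0$. So they are linearly independent modulo $D_x\mathcal A$. As above, uniqueness of the normal form makes the $N_k$ algebraically independent in every sector.

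**Result 4.** *Suppose that the scalars are massive or absent. A sector has infinitely many algebraically independent conserved Wilson-line observables if and only if some Dirac flavour is massless. In that case it has infinitely many in involution.*

## 7 Concluding remarks

We have found all the Wilson-line charges of the massive theory. The holonomy charges of [4] commute for every boundary field and amount to $\operatorname{rank}G$ labels of the sector. Inside a sector, only the Poincaré and flavour charges remain. No other monodromy built from polynomial densities, in the sense of Section 2.2, can produce anything further.

Two mechanisms are responsible. The electric field between coloured densities makes their relative orientation precess, which excludes Wilson lines. Massive waves cross one another with different velocities, which excludes ordered integrals that are not products, and also removes the higher-spin currents once the gauge coupling is included.

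The classification is classical and uses commuting spinors and a simple gauge algebra. It does not cover non-polynomial densities, or infinite series that are not conserved order by order in a parameter. When a mass vanishes, Results 1 and 2 still hold, but we have not determined the full algebra of charges.

## Appendix A: Independence of the iterated integrals

**Total charges.** The values of $\int\rho\,dx$, for $u$ supported in a given interval, do not depend on the interval, by rescaling. They form a non-zero $G$-invariant convex cone, since disjoint supports add. The convex hull of a non-zero orbit spans $\mathfrak g$ and has barycentre $0$, so it is a neighbourhood of $0$. The cone is therefore all of $\mathfrak g$. In particular, every sector is non-empty.

A *neutral lump* in an open interval $J$ is a configuration with $u$ and $E$ compactly supported in $J$. Call it *regular* if the values of $u$ span $\mathcal U$. By adding bumps on both sides, any finite jet $(x,E,u_0,\dots,u_k)$ with $x\in J$ is attained by a regular neutral lump.

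**Null densities.** Suppose that $\int_Jf\,dx$ has the same value on all neutral lumps in $J$. We show that $f\in D_x\mathcal A$. Polynomials in $x$ are total derivatives. By the scaling $(u,E)\to(su,s^2E)$, we may therefore assume that $f$ has a single weight $w>0$ and that the value is zero.

Write $\rho^a=\frac12u\cdot S_au$, where the $S_a$ are linearly independent symmetric matrices. At a regular lump the map $u\mapsto\int\rho$ is a submersion. The Lagrange multiplier rule then gives functions $y^a(x)$ with

$$
\mathcal Ef+y^aS_au=0,\qquad \partial_xy^a=-\partial_af,\qquad \mathcal E=\sum_k(-D_x)^k\frac{\partial}{\partial u_k}.\tag{A.1}
$$

Differentiating repeatedly gives $y^aS_au_k=R_k$. The polynomials $R_k\in\mathcal A$ are defined by $R_0=-\mathcal Ef$ and $R_{k+1}=D_xR_k+\partial_af\,S_au_k$.

Let $r=\dim\mathcal U$, and put

$$
\Delta=\det(u_0,\dots,u_{r-1}),\qquad \Delta'=\det(u_r,\dots,u_{2r-1}).
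$$

By Cramer's rule, $\Delta y^a$ and $\Delta'y^a$ are given by fixed polynomials $P^a$ and $P'^a$. Since all jets are attained, $\Delta'P^a=\Delta P'^a$ identically. The two determinants involve disjoint variables and so are coprime. Hence $y^a=P^a/\Delta$ is a polynomial wherever $\Delta\neq0$, and (A.1) holds identically in $\mathcal A$ for this polynomial.

Euler's identity now gives, modulo $D_x\mathcal A$,

$$
wf\equiv u\cdot\mathcal Ef+2E^a\partial_af=-2y^a\rho^a-2E^aD_xy^a=-2D_x(y^aE^a),
$$

as required.

**Uniqueness of the normal form.** Suppose that an expression (2.7) with top term $q_n$ vanishes on a sector. Fix $t$ and $E_+\in\mathcal O$. Choose a configuration with boundary values $E_\pm$ in which $u$ and $E$ vanish on a middle interval. Inside it take disjoint intervals $J_1<\dots<J_n$ and a neutral lump in each. Let $\ell_i(f)$ be the change of $\int f\,dx$ when the $i$-th lump is inserted.

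Take the alternating sum of $Q$ over the $2^n$ ways of inserting or omitting the lumps. An iterated integral of length less than $n$ cannot have a point in every $J_i$, so it drops out. What remains is

$$
(\ell_1\otimes\dots\otimes\ell_n)\,q_n(t,E_+)=0 .
$$

By the statement on null densities, the possible $\ell_i$ separate the points of $\mathcal V$. Hence $q_n=0$.

## Appendix B: Absence of oscillating densities

All masses are non-zero, and we use complex coefficients. Suppose that $D_t\sigma=\mu\sigma$ in $\mathcal B/D_x\mathcal B$, with $\mu\ne0$ and $\sigma\ne0$.

The operator $\hat\partial_x$ is locally nilpotent and commutes with $D_t$, so we may assume that $\hat\partial_x\sigma=D_xf$. Subtracting $D_xF$, where $\hat\partial_xF=f$, makes $\sigma$ autonomous. We also drop its constant term.

In the equation $(D_t-\mu)\sigma+D_x\tau=0$, the derivative $\hat\partial_x\tau$ is then constant, and it vanishes on comparing constant terms. So $\eta=\sigma dx-\tau dt$ is autonomous and closed under $d-\mu\,dt\wedge$.

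Consider its lowest term $\eta_n$. It is closed under $d_0-\mu\,dt\wedge$, which acts on waves as multiplication by the total covector minus $\mu\,dt$. Its part independent of $u$ is a multiple of $dt$, and hence is exact for this operator.

Its parts of degree at least two in $u$ are also exact, because $\sum\lambda_i$ cannot equal $\mu$ on an open subset of $\sum\xi_i=0$. For three or more waves this was shown in Section 5.1. For two waves, $\lambda_1^2-\lambda_2^2$ is constant, so $\lambda_1+\lambda_2=\mu\ne0$ would make $\lambda_1$ constant.

After subtracting exact forms, we may thus assume that $\eta_n$ is linear in $u$. Its density vanishes on waves with $\xi=0$ and $\lambda\ne\mu$.

At the next degree, the part cubic in $u$ says that $\mathcal J^a\wedge\partial_a\eta_n$ is exact. Evaluate it on a generic resonant pair together with a wave having $\xi=0$ and $\lambda=\mu$. The value is zero. As in the proof of (5.4), the terms that split the pair vanish, because both factors are proportional to the same non-zero covector. What remains is

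$$
\hat\rho^a\,(\partial_a\hat\tau_n-v\,\partial_a\hat\sigma_n)=0 .
$$

Since the $\hat\rho^a$ are independent and $v$ varies, $\partial_a\hat\sigma_n=0$. So $\hat\sigma_n$ is a $G$-invariant linear function on that eigenspace of $\mathcal L(0)$, independent of $E$. It vanishes because there are no singlets, and therefore $\eta_n$ is exact.

The lowest degree can thus be raised indefinitely. The weight argument at the end of Section 5.2 gives $\sigma\in D_x\mathcal B$, a contradiction.
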